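\documentclass[a4paper,12pt,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathscr H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\unit}{\boldsymbol 1}
\newcommand{\GG}{SO_0(1,n)}
\newcommand{\MoA}{M_0A}
\newcommand{\bS}{\mathbb S_m}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\mathrm{Re}}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{An Elementary Computation of the Multiplier Norms of Spherical Functions on $\GG$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

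\begin{abstract}
We give a short proof of Steenstrup's formula for the completely bounded Fourier multiplier norm of the spherical functions on $\GG$ (for $n\geq2$). We write a spherical function as a two-sided Laplace transform, and a Gaussian integral turns the integrand into a superposition of convolutions on the real line. The convolution theorem then produces an optimal Hilbert space factorization, for all parameters at once. No representation theory, analytic continuation or table of integrals is needed.
\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group and $A(G)$ its \emph{Fourier algebra} (cf.~\cite{Eym}). A function $\varphi:G\to\C$ is a \emph{Fourier multiplier} if multiplication by $\varphi$ maps $A(G)$ into itself, and $\|\varphi\|_{MA(G)}$ denotes the norm of this operator. Following De Canni\`ere and Haagerup~\cite{DCH}, we write $\varphi\in\MoA(G)$ when the transposed operator on the group von Neumann algebra is completely bounded, and we let $\|\varphi\|_{\MoA(G)}$ be its completely bounded norm. In particular $\|\varphi\|_{MA(G)}\leq\|\varphi\|_{\MoA(G)}$. The only theorem on multipliers that we need is the following standard one.

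\begin{proposition}[\cite{BF},~\cite{Jol}]
\label{factor}
For $\varphi:G\to\C$ and $C\geq0$, one has $\varphi\in\MoA(G)$ with $\|\varphi\|_{\MoA(G)}\leq C$ precisely when there are continuous maps $P,Q$ from $G$ into a Hilbert space such that
\begin{equation*}
\varphi(g'^{-1}g)=\ip{P(g)}{Q(g')}\quad\mbox{and}\quad\|P(g)\|\,\|Q(g')\|\leq C\qquad(g,g'\in G),
\end{equation*}
with $P$ and $Q$ bounded.
\end{proposition}

From now on $G=\GG$ and $K=SO(n)$, where $n\geq2$, and $m=n-1$. Let $a_r\in G$ be the hyperbolic rotation by $r\in\R$ in the coordinates $0$ and $1$. The \emph{spherical functions} of the Gelfand pair $(G,K)$ are the $K$-bi-invariant functions $\varphi_s$ ($s\in\C$) given by Harish-Chandra's integral
\begin{equation}
\label{HC}
\varphi_s(a_r)=\int_{S^m}(\cosh r+\zeta_1\sinh r)^{-\frac m2-s}\dd\zeta\qquad(r\in\R),
\end{equation}
where $\mathrm d\zeta$ is the invariant probability measure on the unit sphere $S^m\subset\R^n$ (cf.~\cite[Ch.~I~\S~3]{Tak} and~\cite[\S~3.1]{GV}; the indexing is that of~\cite{GV} and~\cite{Ste}). Recall that $\varphi_{\pm m/2}$ is the constant function $\unit$.\footnote{For $s=-\frac m2$ this is clear. For $s=\frac m2$, the substitution $\zeta_1=\tanh v$ turns~\eqref{HC} into a constant times $\int_\R\cosh(v+r)^{-m}\dd v$, which does not depend on $r$.} Put $\bS=\{s\in\C:|\Re(s)|<\frac m2\}$.

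In~\cite{DCH} it was shown that $\varphi_s\in\MoA(G)$ for $s\in\bS$, and Cowling and Haagerup~\cite{CH} treated the other simple Lie groups of real rank one. The exact norm was found by Steenstrup. It is the main result of~\cite{Ste}, and we reprove it in section~\ref{norms} (cf.~Theorem~\ref{main}):

\begin{theorem}[\cite{Ste}]
\label{intro}
For $s=\sigma+it\in\bS$, the function $\varphi_s$ belongs to $\MoA(G)$ and
\begin{equation*}
\|\varphi_s\|_{\MoA(G)}=\frac{\Gamma\left(\frac m2+\sigma\right)\Gamma\left(\frac m2-\sigma\right)\Gamma\left(\frac m2+it\right)\Gamma\left(\frac m2-it\right)}{\Gamma\left(\frac m2\right)^2\left|\Gamma\left(\frac m2+s\right)\Gamma\left(\frac m2-s\right)\right|}.
\end{equation*}
For $s=\pm\frac m2$ the norm is $1$.
\end{theorem}

The proof in~\cite{Ste}, which is the only one known to us, starts from the unitary principal series and conjugates it by three successive unitaries. On the way, the Fourier transform of a non-integrable vector is found by a limit argument. The resulting formula is continued analytically from $i\R$ to $\bS$, the norms are read off from a tabulated Bessel integral, and~\cite[Proposition~1.6]{CH} transfers the answer from the amenable subgroup $NA$ to $G$. Astengo, Cowling and Di Blasio~\cite{ACD} also combine the principal series with this transfer principle, to estimate the norms of generalized spherical functions on $SL(2,\R)$.

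Our proof uses none of these steps. We move the parameter $s$ out of the exponent in~\eqref{HC}, so that $\varphi_s$ becomes a multiple of the Laplace transform of the kernel $u\mapsto(2\cosh u+2\cosh r)^{-m/2}$, which is independent of $s$. In upper half-space coordinates this kernel is an integral of convolutions, in which one factor belongs to $g$ and the other to $g'$. The Laplace transform turns convolutions into products, and this is the factorization asked for in Proposition~\ref{factor}. Its norm is found by the change of variables $(v,v')\mapsto(v+v',v-v')$, which also shows why $\sigma$ and $t$ separate in the numerator above.

Two ideas are taken from~\cite{Ste}: the optimal vectors are, up to normalization, the Bessel functions found there, and the lower bound comes from restricting to the subgroup $N$. The integral identities we prove are classical. Lemma~\ref{laplace} is a formula for Legendre functions (cf.~\cite[(14.12.4)]{DLMF}), derived here by Feynman's device for combining denominators. Lemma~\ref{product} is a case of the Bessel integral quoted in~\cite{Ste}. Gaussian integrals are used to obtain Bessel modes on hyperbolic space in~\cite[\S~4.2]{MS}, and kernels like ours are familiar to physicists as massless two-point functions in Rindler coordinates (cf.~\cite{Hab}). What we contribute is the direct route from~\eqref{HC} to the norm. The results of~\cite{Ste} on other groups and on uniformly bounded representations are not considered here.

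\section{\texorpdfstring{Integral formulas on $\GG$}{Integral formulas on SO0(1,n)}}
\label{formulas}

We index matrices by $0,\ldots,n$, so that the elements of $G$ preserve the form $X_0^2-X_1^2-\cdots-X_n^2$. The \emph{upper half-space coordinates} $(x,y)\in\R^m\times(0,\infty)$ of $g\in G$ are the continuous functions of $g$ given by
\begin{equation*}
y=(g_{00}-g_{10})^{-1},\qquad x=y\,(g_{20},\ldots,g_{n0}).
\end{equation*}
The form equals $1$ on the first column of $g$, so $g_{00}+g_{10}=(y^2+\|x\|^2)/y$. Let $g'$ have coordinates $(x',y')$, and choose $r$ with $g'^{-1}g\in Ka_rK$. Then $\cosh r=(g'^{-1}g)_{00}=g_{00}g'_{00}-\sum_{j\geq1}g_{j0}g'_{j0}$, which gives the usual distance formula
\begin{equation}
\label{distance}
2yy'\cosh r=y^2+y'^2+\|x-x'\|^2.
\end{equation}
The subgroup $N$ in the Iwasawa decomposition is a closed copy $\{n_x:x\in\R^m\}$ of $\R^m$. The first column of $n_x$ is $(1+\frac12\|x\|^2,\frac12\|x\|^2,x)$, so $n_x$ has coordinates $(x,1)$.

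For $s\in\bS$ put
\begin{equation}
\label{beta}
\beta(s)=\int_\R\frac{e^{su}}{(e^{u/2}+e^{-u/2})^m}\dd u=\frac{\Gamma\left(\frac m2+s\right)\Gamma\left(\frac m2-s\right)}{\Gamma(m)}\neq0.
\end{equation}
In the variable $e^u$ this is Euler's Beta integral.

\begin{lemma}
\label{laplace}
For $s\in\bS$
\begin{equation*}
\beta(s)\varphi_s(a_r)=\int_\R\frac{e^{su}}{(2\cosh u+2\cosh r)^{m/2}}\dd u\qquad(r\in\R).
\end{equation*}
\end{lemma}
\begin{proof}
Translating $u$ by $\ln w$ in~\eqref{beta} gives
\begin{equation*}
\beta(s)w^{-\frac m2-s}=\int_\R e^{su}(we^{u/2}+e^{-u/2})^{-m}\dd u\qquad(w>0).
\end{equation*}
Take $w=\cosh r+\zeta_1\sinh r\geq e^{-|r|}$ and integrate over $S^m$. By Fubini's theorem,
\begin{equation*}
\beta(s)\varphi_s(a_r)=\int_\R e^{su}\int_{S^m}(b+c\zeta_1)^{-m}\dd\zeta\dd u,
\end{equation*}
where $b=e^{u/2}\cosh r+e^{-u/2}$ and $c=e^{u/2}\sinh r$. Since $b>|c|$, we can write $(b,c)=\sqrt{b^2-c^2}\,(\cosh r',\sinh r')$. The inner integral is therefore
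\begin{equation*}
(b^2-c^2)^{-m/2}\varphi_{m/2}(a_{r'})=(b^2-c^2)^{-m/2}=(2\cosh u+2\cosh r)^{-m/2}.\qedhere
\end{equation*}
\end{proof}

The factorization will be built from the functions
\begin{equation*}
f_s(\xi)=\int_\R e^{sv}e^{-2\|\xi\|\cosh v}\dd v\qquad(\xi\in\R^m\setminus\{0\}).
\end{equation*}
Clearly $\overline{f_s}=f_{\bar s}$ and $|f_s|\leq f_{\Re(s)}$. (In Bessel notation $f_s(\xi)=2K_s(2\|\xi\|)$, but we only use the definition.)

\begin{lemma}
\label{product}
Put $\kappa=\frac12\int_{\R^m}e^{-\|\xi\|}\dd\xi$. For $s,s'\in\bS$ the product $f_sf_{s'}$ is integrable, and
\begin{equation*}
\int_{\R^m}f_s(\xi)f_{s'}(\xi)\dd\xi=\kappa\,\beta\Big(\frac{s+s'}2\Big)\beta\Big(\frac{s-s'}2\Big).
\end{equation*}
In particular $f_s\in L^2(\R^m)$.
\end{lemma}
\begin{proof}
Integrating first in $\xi$, we find by scaling that the left hand side equals
\begin{equation*}
2\kappa\int_\R\int_\R\frac{e^{sv+s'v'}}{(2\cosh v+2\cosh v')^m}\dd v\dd v'.
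\end{equation*}
Put $u=v+v'$ and $u'=v-v'$. Then $2\dd v\dd v'=\mathrm du\dd u'$ and
\begin{equation*}
sv+s'v'=\tfrac{s+s'}2u+\tfrac{s-s'}2u',\qquad 2\cosh v+2\cosh v'=2\cosh\tfrac u2\cdot2\cosh\tfrac{u'}2,
\end{equation*}
so the integral splits into two copies of~\eqref{beta}. For real $s,s'$ all integrands are positive, and the finite result in that case justifies Fubini's theorem in general.
\end{proof}

\begin{proposition}
\label{addition}
Let $s\in\bS$ and put $c_s=\int_{\R^m}f_s(\xi)^2\dd\xi$. Then $c_s\neq0$, and for $g,g'\in G$ with coordinates $(x,y)$ and $(x',y')$,
\begin{equation*}
\varphi_s(g'^{-1}g)=\frac{(yy')^{m/2}}{c_s}\int_{\R^m}f_s(y\xi)f_s(y'\xi)e^{2i\ip{x-x'}{\xi}}\dd\xi.
\end{equation*}
\end{proposition}
\begin{proof}
Put $z=x-x'$ and $\gamma=\pi^{m/2}\Gamma(\frac m2)$. For $p,q>0$, the substitution $\tau=\|\xi\|e^v$ and the Fourier transform of a Gaussian give
\begin{align*}
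\int_{\R^m}\int_\R e^{-\|\xi\|(pe^v+qe^{-v})}e^{2i\ip z\xi}\dd v\dd\xi
&=\int_0^\infty e^{-p\tau}\int_{\R^m}e^{-q\|\xi\|^2/\tau}e^{2i\ip z\xi}\dd\xi\,\frac{\mathrm d\tau}\tau\\
&=\int_0^\infty\Big(\frac{\pi\tau}q\Big)^{m/2}e^{-\tau(p+\|z\|^2/q)}\,\frac{\mathrm d\tau}\tau\\
&=\gamma\,(pq+\|z\|^2)^{-m/2},
\end{align*}
where the case $z=0$ shows absolute convergence. Given $u\in\R$, choose
\begin{equation*}
p=y+y'e^{-u},\qquad q=y+y'e^u.
\end{equation*}
With $r$ as in~\eqref{distance}, we have
\begin{align*}
pq+\|z\|^2&=yy'(2\cosh u+2\cosh r),\\
pe^v+qe^{-v}&=2y\cosh v+2y'\cosh(u-v).
\end{align*}
Hence
\begin{multline*}
\gamma\,(2\cosh u+2\cosh r)^{-m/2}\\
=(yy')^{m/2}\int_{\R^m}\Big(\int_\R e^{-2\|y\xi\|\cosh v}e^{-2\|y'\xi\|\cosh(u-v)}\dd v\Big)e^{2i\ip z\xi}\dd\xi.
\end{multline*}
Multiply by $e^{su}=e^{sv}e^{s(u-v)}$ and integrate over $u\in\R$. By Lemma~\ref{laplace} the left hand side becomes $\gamma\beta(s)\varphi_s(g'^{-1}g)$, while the convolution in parentheses becomes $f_s(y\xi)f_s(y'\xi)$. Fubini's theorem applies, because $f_{\Re(s)}(y\xi)f_{\Re(s)}(y'\xi)$ is a product of two $L^2$-functions of $\xi$ by Lemma~\ref{product}. This is the claimed formula with $\gamma\beta(s)\neq0$ in place of $c_s$, and taking $g$ and $g'$ to be the identity shows that $\gamma\beta(s)=c_s$.
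\end{proof}

\section{Multiplier norms of the spherical functions}
\label{norms}

By~\eqref{beta}, the following is a restatement of Theorem~\ref{intro}.

\begin{theorem}
\label{main}
For $s=\sigma+it\in\bS$ we have $\varphi_s\in\MoA(G)$ and
\begin{equation*}
\|\varphi_s\|_{\MoA(G)}=\frac{\beta(\sigma)\beta(it)}{\beta(0)|\beta(s)|}.
\end{equation*}
Moreover, $\|\varphi_{\pm m/2}\|_{\MoA(G)}=1$.
\end{theorem}
\begin{proof}
The last statement holds because multiplication by $\varphi_{\pm m/2}=\unit$ is the identity operator. Let $s\in\bS$ and put $h=f_s^2/c_s$. Lemma~\ref{product}, with $s'=\bar s$ and with $s'=s$, gives
\begin{equation*}
\|h\|_1=\frac{\|f_s\|_2^2}{|c_s|}=\frac{\beta(\sigma)\beta(it)}{\beta(0)|\beta(s)|}.
\end{equation*}
We show that $\|h\|_1$ is both an upper and a lower bound for the norm.

For $g\in G$ with coordinates $(x,y)$, let $U_g$ be the unitary operator on $L^2(\R^m)$ given by $(U_gf)(\xi)=y^{m/2}e^{2i\ip x\xi}f(y\xi)$. It is a dilation followed by a modulation, so it is strongly continuous in $g$. Proposition~\ref{addition} says that
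\begin{equation*}
\varphi_s(g'^{-1}g)=\ip{c_s^{-1}U_gf_s}{U_{g'}\overline{f_s}}\qquad(g,g'\in G).
\end{equation*}
By Proposition~\ref{factor}, $\varphi_s\in\MoA(G)$ and $\|\varphi_s\|_{\MoA(G)}\leq\|f_s\|_2^2/|c_s|=\|h\|_1$.

For the lower bound, recall that $A(\R^m)$ consists of the functions $\hat k(x)=\int_{\R^m}k(\xi)e^{2i\ip x\xi}\dd\xi$ with $k\in L^1(\R^m)$, normed by $\|k\|_1$. Taking $g=n_x$ and $g'$ the identity in Proposition~\ref{addition}, we get $\varphi_s(n_x)=\hat h(x)$. Multiplication by $\varphi_s|_N$ on $A(N)$ is thus the operator $k\mapsto h*k$ on $L^1(\R^m)$, whose norm is $\|h\|_1$ (apply it to an approximate identity). Since the maps $P,Q$ in Proposition~\ref{factor} can be restricted to $N$,
\begin{equation*}
\|h\|_1=\|\varphi_s|_N\|_{MA(N)}\leq\|\varphi_s|_N\|_{\MoA(N)}\leq\|\varphi_s\|_{\MoA(G)}.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}[\cite{Ste}]
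The function $s\mapsto\|\varphi_s\|_{\MoA(G)}$ is unbounded on $\bS$.
\end{corollary}
\begin{proof}
Fix $t\neq0$ and let $\sigma$ increase to $\frac m2$. By~\eqref{beta}, $\beta(\sigma)$ tends to infinity, whereas $\beta(\sigma+it)$ has the finite limit $\Gamma(m+it)\Gamma(-it)/\Gamma(m)$.
\end{proof}

\end{document}
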